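\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Der}{\operatorname{D^b}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Clu}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremone}{Theorem 1.1}
\newtheorem*{theoremtwo}{Theorem 1.3}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rigid potentials and global dimension two]{Cluster categories of rigid potentials which do not arise from algebras of global dimension two}
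\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amiot attached cluster categories both to algebras of global dimension
at most two and to quivers with potential. We show that the second
construction is strictly more general than the first, even for rigid
potentials. For each $n\geq 16$ we construct a connected, rigid,
Jacobi-finite quiver with potential on $n$ vertices whose cluster
category is not triangle equivalent to that of any algebra of global
dimension at most two. In particular, no quiver with potential in its
mutation class has an algebraic cut.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. All
categories and functors are $k$-linear, modules are finite-dimensional
right modules, and paths are composed from left to right.

In \cite{Amiot}, Amiot gave two constructions of $2$-Calabi--Yau
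categories with a cluster-tilting object. The first yields a category
$\Clu_A$ for a finite-dimensional algebra $A$ with $\gldim A\leq 2$; we
consider it only when it is Hom-finite. The second yields a category
$\Clu_{(Q,W)}$ for a quiver with potential (a \emph{QP}, for short)
which is \emph{Jacobi-finite}, that is, whose Jacobian algebra $J(Q,W)$
is finite-dimensional. Keller \cite{Keller} proved that
$\Clu_A\simeq\Clu_{(Q_A,W_A)}$, where $Q_A$ is the quiver of $A$ with one
new arrow for each minimal relation. Every term of $W_A$ contains exactly
one new arrow, and a set of arrows which arises in this way is called an
\emph{algebraic cut}, see \cite{HI}.

It is natural to ask which categories $\Clu_{(Q,W)}$ are of the form
$\Clu_A$, since these can be studied by means of a derived category, see
\cite{AO2}. Some hypothesis is needed: a loop $x$ with potential $x^3$ is
excluded, because a local algebra of finite global dimension is a field.
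A QP is called \emph{rigid} if every cycle is cyclically equivalent to an
element of the Jacobian ideal. This is the strongest of the conditions
introduced in \cite{DWZ}. It implies non-degeneracy, and Hua and Zhou
\cite{HZ} have shown that a rigid potential is determined by its quiver
up to right equivalence.

The main families of cluster categories are known to be of the form
$\Clu_A$. Apart from those of acyclic quivers, they include the stable
categories attached to elements of Coxeter groups \cite{Amiot,ART}, the
cluster categories of unpunctured surfaces \cite{DS,AG}, and stable
categories of Cohen--Macaulay modules over suitable quotient and toric
singularities \cite{AmIR}. As far as we know, it has not been decided
whether the same holds for every rigid Jacobi-finite QP. Our main result
answers this question in the negative.

\begin{theorem}
\label{thm:main}
For each $n\geq 16$ there is a connected, rigid, Jacobi-finite QP $(Q,W)$
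with $n$ vertices such that $\Clu_{(Q,W)}$ is not triangle equivalent to
$\Clu_A$ for any finite-dimensional algebra $A$ with $\gldim A\leq 2$.
\end{theorem}

The theorem excludes all triangle equivalences. They need not come from
dg functors, and the image of $A$ need not be reachable by mutations from
the canonical cluster-tilting object. Mutation does not change the
cluster category \cite{KY}, so we obtain the following consequence.

\begin{corollary}
No QP which is mutation equivalent to $(Q,W)$ has an algebraic cut.
\end{corollary}

The example with $16$ vertices is obtained from a gentle Jacobian algebra
by mutating and adding one source and one sink. It has a reddening
sequence, see Remark~\ref{rem:red}.

The proof rests on a general property of the categories $\Clu_A$. The
endomorphism algebra of an indecomposable rigid object of $\Clu_A$ has a
canonical $\ZZ$-grading, which may have components of negative degree.
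Next to a source or a sink these degrees are bounded below.

\begin{theorem}
\label{thm:bound}
Let $(Q,W)$ be a Jacobi-finite QP and $A$ an algebra with
$\gldim A\leq 2$. Let $T=\bigoplus_i T_i$ be the image of the canonical
cluster-tilting object under a triangle equivalence
$\Clu_{(Q,W)}\simeq\Clu_A$. If a source or a sink of $Q$ is joined to the
vertex $i$ by at least two arrows, then $\End_{\Clu_A}(T_i)$ is
concentrated in degrees $\geq -1$.
\end{theorem}

This is proved in Section~\ref{sec:auto}. In Section~\ref{sec:example} we
arrange that the bound applies to two objects, belonging to different
cluster-tilting objects, which have non-zero endomorphisms whose degrees
add up to $-6$.

The closest earlier work is that of Amiot and Oppermann \cite{AO,AO2},
from which we take the gradings. The idea of carrying gradings across an
equivalence by means of groups of outer automorphisms is due to Rouquier
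\cite{Rouquier}, see also \cite{HS}. Our degree count is an algebraic
form of the computations with degrees of closed curves on a surface made
by Amiot and Grimeland \cite{AG}.

\section{Preliminary results}
\label{sec:prel}

\subsection{Quivers with potential}
\label{sec:qp}

All QPs are reduced. Rigidity and Jacobi-finiteness are preserved by
mutation. A rigid QP has no $2$-cycles, so its mutation induces the usual
mutation of the quiver. Mutation is an involution up to right
equivalence. For these facts see \cite{DWZ}. Restriction of a QP to a set
of vertices commutes with mutation at a vertex of that set \cite{LF}. On
Jacobian algebras, restriction amounts to factoring out the idempotents
of the other vertices.

If $(Q,W)$ is Jacobi-finite, the completed Ginzburg dg algebra defines a
cluster-tilting object $T=\bigoplus_iT_i$ of $\Clu_{(Q,W)}$ with
$\End(T)=J(Q,W)$, see \cite{Amiot}. We call it \emph{canonical}. We use
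two results of Keller and Yang \cite{KY}. First, there is a triangle
equivalence $\Clu_{\mu_i(Q,W)}\simeq\Clu_{(Q,W)}$ taking the canonical
object to the mutation $\mu_iT$. Second, a right equivalence extends to
an isomorphism of Ginzburg dg algebras. Hence a right equivalence from
$(Q,W)$ to itself yields a triangle autoequivalence of $\Clu_{(Q,W)}$
which fixes each $T_i$ and acts on $\End(T)$ by the induced automorphism
of $J(Q,W)$.

\subsection{Cluster-tilting objects}

Let $\Clu$ be a Hom-finite, Krull--Schmidt, $2$-Calabi--Yau triangulated
category, $T$ a basic cluster-tilting object and $E=\End_\Clu(T)$. We
shall need the following facts.

\begin{itemize}
\item[(C1)] The functor $\Hom_\Clu(T,-)$ induces an equivalence from
$\Clu/[\add T[1]]$ to the category of $E$-modules \cite{KR}.
\item[(C2)] A rigid object is determined by its index with respect to $T$
\cite{DK}. Therefore a triangle autoequivalence which fixes each summand
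of $T$ up to isomorphism fixes every rigid object up to isomorphism.
\item[(C3)] Write a basic cluster-tilting object as $U=U'\oplus U''$,
where $U''$ is its largest summand in $\add T$. Then
$$
U\mapsto\bigl(\Hom_\Clu(T,U'[1]),\Hom_\Clu(T,U'')\bigr)
$$
is a bijection onto the basic support $\tau$-tilting pairs of $E$, and it
commutes with mutation. For an idempotent $e$, the pairs whose projective
part has $eE$ as a summand are identified with the support $\tau$-tilting
pairs of $E/EeE$. See \cite{AIR}.
\end{itemize}

\subsection{Gradings}
\label{sec:gradings}

Let $A$ be a basic algebra with $\gldim A\leq2$ such that $\Clu_A$ is
Hom-finite. Denote by $\nu$ the Serre functor of $\Der(A)$ and put
$F=\nu^{-1}[2]$. The category $\Clu_A$ is the triangulated hull of the
orbit category $\Der(A)/F$, and the canonical triangle functor
$\pi\colon\Der(A)\to\Clu_A$ satisfies
\begin{equation}
\label{eq:orbit}
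\Hom_{\Clu_A}(\pi X,\pi Y)=\bigoplus_{j\in\ZZ}\Hom_{\Der(A)}(X,F^jY).
\end{equation}
We give the $j$-th summand degree $j$. By \cite{Amiot}, the object
$\pi A$ is cluster-tilting, and its endomorphism algebra is the tensor
algebra of $\Ext^2_A(DA,A)$ over $A$. This algebra is non-negatively
graded and generated in degrees $0$ and $1$.

The morphism complexes of the dg orbit category are graded in the same
way. Multiplying their $j$-th components by $2^j$ is an automorphism of
this dg category, and it extends to the hull. We obtain a triangle
autoequivalence $\varphi$ of $\Clu_A$ which fixes the objects $\pi X$ and
acts by $2^j$ on the $j$-th summand of \eqref{eq:orbit}.

By \cite{AO}, every rigid object of $\Clu_A$ is isomorphic to some
$\pi X$. Given a basic cluster-tilting object $T=\bigoplus_iT_i$, choose
lifts $T_i=\pi X_i$. Then $\End(T)$ is graded, with the idempotents $e_i$
in degree zero. The lift $X_i$ is unique up to a power of $F$, so the
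grading of $\End(T_i)$ does not depend on this choice, up to isomorphism.

\begin{definition}
Let $E=kQ/I$ be a finite-dimensional $\ZZ$-graded algebra, presented with
vertices in degree zero, homogeneous arrows and an admissible ideal $I$.
Let $\mathfrak m$ be the ideal generated by the arrows. We call the
grading \emph{balanced} if, for all vertices $i$ and $j$, the space
$e_j\bigl(I/(\mathfrak mI+I\mathfrak m)\bigr)e_i$ of minimal relations
from $j$ to $i$ is concentrated in the degrees $1-\deg a$, where $a$ runs
through the arrows from $i$ to $j$.
\end{definition}

The graded spaces of arrows and of minimal relations are $\rad E/\rad^2E$
and $\Tor_2^E(E/\rad E,E/\rad E)$. Thus the condition does not depend on
the choice of homogeneous arrows.

\begin{lemma}
\label{lem:balanced}
Let $T$ be a basic cluster-tilting object of $\Clu_A$, let $E=\End(T)$,
and let $e$ be a sum of some of the idempotents $e_i$. Then the induced
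grading of $E/EeE$ is balanced.
\end{lemma}

\begin{proof}
By \eqref{eq:orbit}, the subcategory $\mathcal U=\add\{F^jX_i\}_{i,j}$ is
cluster-tilting in $\Der(A)$, see also \cite{AO2}. By
\cite[Theorem 3.10]{IY}, for each $i$ there are triangles
$$
F^{-1}X_i\xrightarrow{f}B_1\longrightarrow Y\longrightarrow F^{-1}X_i[1],
\qquad
Y\longrightarrow B_0\xrightarrow{g}X_i\longrightarrow Y[1]
$$
in which $f$ is minimal left almost split and $g$ is minimal right almost
split in $\mathcal U$. Since $\mathcal U$ is rigid, the sequence
$$
\Hom(-,B_1)\longrightarrow\Hom(-,B_0)\longrightarrow\rad(-,X_i)
\longrightarrow 0
$$
is exact on $\mathcal U$. It gives a graded projective presentation of
$\rad(e_iE)$. Hence a minimal relation of degree $r$ among the morphisms
$T_j\to T_i$ can occur only if $F^{-r}X_j$ is a summand of $B_1$. In that
case $f$ has an irreducible component $F^{-1}X_i\to F^{-r}X_j$. This is
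an arrow of degree $1-r$ in the direction opposite to the relation. So
the grading of $E$ is balanced.

The quiver of $E/EeE$ is a full subquiver of that of $E$, and its spaces
of minimal relations are graded quotients of the corresponding spaces for
$E$. The assertion follows.
\end{proof}

\section{Autoequivalences and negative degrees}
\label{sec:auto}

\subsection{Changing the cluster-tilting object}

Let $E$ be a finite-dimensional algebra. For $\sigma\in\Aut(E)$ and a
module $M$, we write $\sigma_*M$ for the module obtained by transport of
structure along $\sigma$. Put
$$
N_E=\{\sigma\in\Aut(E)\mid\sigma_*M\simeq M\text{ for all }M\},
\qquad G_E=\Aut(E)/N_E.
$$
For a fixed $M$, the condition $\sigma_*M\simeq M$ defines the preimage
of an orbit in a module variety. This is a constructible subgroup of
$\Aut(E)$ and is therefore closed. Hence $N_E$ is a closed normal
subgroup, which contains the inner automorphisms, and $G_E$ is an affine
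algebraic group. By duality, left modules define the same subgroup $N_E$.

Let $\mathcal G$ be the group of isomorphism classes of triangle
autoequivalences of $\Clu_A$ which fix all rigid objects up to
isomorphism. It contains $\varphi$. Let $T$ be a basic cluster-tilting
object and $E=\End(T)$. For $g\in\mathcal G$, choose an isomorphism
$\theta\colon T\to gT$ and put $\sigma_g(x)=\theta^{-1}g(x)\theta$. The
automorphism $\sigma_g$ of $E$ is well defined up to inner automorphisms,
and we get a group homomorphism
$$
\rho_T\colon\mathcal G\longrightarrow G_E.
$$

\begin{lemma}
\label{lem:kernel}
The kernel of $\rho_T$ consists of those $g$ for which $gX\simeq X$ for
every object $X$ of $\Clu_A$. In particular, it does not depend on $T$.
\end{lemma}

\begin{proof}
Put $H=\Hom(T,-)$. The map $f\mapsto g(f)\theta$ gives an isomorphism
$(\sigma_g)_*H(X)\simeq H(gX)$. By (C1) the functor $H$ is dense. So
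$\sigma_g\in N_E$ if $g$ fixes all objects.

Conversely, let $\sigma_g\in N_E$ and let $X$ be indecomposable. If
$X\in\add T[1]$, then $X$ is rigid and so is fixed by $g$. Otherwise $gX$
does not belong to $\add T[1]$ either, and $H(gX)\simeq H(X)$ implies
$gX\simeq X$ by (C1).
\end{proof}

\begin{lemma}
\label{lem:relation}
Let $\ell\geq1$ be an integer and $g\in\mathcal G$. Suppose that, for
some basic cluster-tilting object $T$, the element $\rho_T(g)$ has
infinite order and
$$
\rho_T(\varphi^{-1}g\varphi)=\rho_T(g)^{2^\ell}.
$$
Then $\ell=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kernel} we may assume that $T=\pi A$. Put $E=\End(T)$,
$f=\rho_T(\varphi)$ and $b=\rho_T(g)$. In a faithful representation of
$G_E$, the eigenvalues of $b$ are permuted by $t\mapsto t^{2^\ell}$, so
they are roots of unity. Hence some power $b^r$ with $r\geq 1$ is
unipotent, and $b^r\neq1$. Since $k$ has characteristic zero,
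$x=\log b^r$ is a non-zero element of the Lie algebra of $G_E$. The
relation gives $\operatorname{Ad}(f)x=2^{-\ell}x$.

This Lie algebra is a quotient of the Lie algebra of derivations of $E$.
The element $f$ is represented by the automorphism which multiplies
elements of degree $j$ by $2^j$, and conjugation by this automorphism
multiplies derivations of degree $j$ by $2^j$. Therefore $E$ has a
non-zero derivation of degree $-\ell$. As $E$ is non-negatively graded
and generated in degrees $0$ and $1$, we conclude that $\ell\leq1$.
\end{proof}

\subsection{Sources and sinks}

\begin{lemma}
\label{lem:source}
Let $J=J(Q,W)$ be finite-dimensional and $\ZZ$-graded, with the vertices
in degree zero. Let $v$ be a source or a sink which is joined to $i$ by
at least two arrows, and let $0\neq u\in e_iJe_i$ be homogeneous of
degree $\lambda\neq0$. Then $J$ has a nilpotent derivation $\xi$ of
degree $\lambda$ with the following properties.
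\begin{itemize}
\item[(a)] The automorphism $\exp(\xi)$ is induced by a right equivalence
from $(Q,W)$ to itself.
\item[(b)] We have $\exp(t\xi)\notin N_J$ for all $t\in k\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Passing to the opposite algebra if necessary, we assume that $v$ is a
source. Then $J=ke_v\oplus P\oplus J'$, where $P=e_vJ(1-e_v)$ and
$J'=(1-e_v)J(1-e_v)$. The arrows starting at $v$ lie on no cycle, so they
occur neither in $W$ nor in its cyclic derivatives. Thus $P$ is a
projective $J'$-module, with one summand $e_jJ'$ for each arrow $v\to j$.
Being graded, it has a decomposition into graded modules
$$
P=b_1J'\oplus b_2J'\oplus P'',
$$
where $b_1,b_2\in Pe_i$ are homogeneous and the maps $e_iJ'\to b_sJ'$,
$x\mapsto b_sx$, are bijective.

Define $\xi(b_1x)=b_1ux$ for $x\in e_iJ'$, and let $\xi$ vanish on
$b_2J'$, $P''$, $ke_v$ and $J'$. Since $\xi|_P$ is $J'$-linear and
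$P^2=0$, this is a derivation of degree $\lambda$. The element $u$ is
nilpotent because $\lambda\neq0$, and hence so is $\xi$.

The automorphism $\exp(\xi)$ fixes the vertices and the arrows which do
not start at $v$. It changes the other arrows by elements of $\rad^2J$.
We can lift it to an automorphism of the completed path algebra with the
same properties. This lift fixes $W$, which proves (a).

For (b), let $L=(b_1+b_2)J'$ and $M=e_vJ/L$. Then
$\exp(t\xi)_*M\simeq e_vJ/\exp(t\xi)(L)$. The space $Me_v$ has dimension
one, and $L$ is the annihilator in $e_vJ$ of any non-zero vector of it.
So $L$ is determined by the isomorphism class of $M$. The element
$$
\exp(t\xi)(b_1+b_2)=b_1\exp(tu)+b_2
$$
belongs to $L$ only if $\exp(tu)=e_i$, that is, only if $t=0$. Hence
$\exp(t\xi)_*M\not\simeq M$ for $t\neq0$.
\end{proof}

\begin{theoremtwo}
Let $(Q,W)$ be a Jacobi-finite QP and $A$ an algebra with
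$\gldim A\leq 2$. Let $T=\bigoplus_i T_i$ be the image of the canonical
cluster-tilting object under a triangle equivalence
$\Clu_{(Q,W)}\simeq\Clu_A$. If a source or a sink of $Q$ is joined to the
vertex $i$ by at least two arrows, then $\End_{\Clu_A}(T_i)$ is
concentrated in degrees $\geq -1$.
\end{theoremtwo}

\begin{proof}
We may assume that $A$ is basic. Grade $J=J(Q,W)=\End(T)$ as in
Section~\ref{sec:gradings}. Suppose that $e_iJe_i=\End(T_i)$ has a
non-zero element of degree $-\ell<0$, and let $\xi$ be the derivation
given by Lemma~\ref{lem:source}.

By part (a) of that lemma, Section~\ref{sec:qp} and (C2), there is
$g\in\mathcal G$ such that $\rho_T(g)$ is the class of $\exp(\xi)$. By
part (b), this class has infinite order. The element $\rho_T(\varphi)$ is
the class of the automorphism $\sigma$ which multiplies elements of
degree $j$ by $2^j$. As $\xi$ has degree $-\ell$, we have
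$\sigma^{-1}\xi\sigma=2^\ell\xi$, and therefore
$$
\sigma^{-1}\exp(\xi)\sigma=\exp(\xi)^{2^\ell}.
$$
Lemma~\ref{lem:relation} now gives $\ell=1$.
\end{proof}

\section{Quivers with potential having no algebraic cut up to mutation}
\label{sec:example}

\subsection{A gentle Jacobian algebra}

In this section $s\in\{1,2\}$ and $s'=3-s$. Let $Q^0$ be the quiver with
the $14$ vertices
$$
z,\quad x,\quad y_s,\ w_s,\ 1_s,\ 2_s,\ 3_s,\ 4_s\qquad(s=1,2).
$$
Its $26$ arrows are $\alpha_s\colon z\to y_s$ and the arrows of the
following eight triangles:
\begin{align*}
&y_s\xrightarrow{\gamma_s}x\xrightarrow{p_s}w_s\xrightarrow{q_s}y_s,
&&w_s\xrightarrow{\varepsilon_{s1}}1_s\xrightarrow{\varepsilon_{s2}}2_s
\xrightarrow{\varepsilon_{s3}}w_s,\\
&1_s\xrightarrow{\zeta_{s1}}3_s\xrightarrow{\zeta_{s2}}4_s
\xrightarrow{\zeta_{s3}}1_s,
&&2_s\xrightarrow{\eta_{s1}}3_s\xrightarrow{\eta_{s2}}4_s
\xrightarrow{\eta_{s3}}2_s.
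\end{align*}
Let $W^0$ be the sum of these eight cycles and put $\Lambda=J(Q^0,W^0)$.
The relations of $\Lambda$ are the products of two consecutive arrows of
the same triangle. We write
$$
h_s=\varepsilon_{s1}\,\zeta_{s1}\,\eta_{s2}\,\zeta_{s3}\,
\varepsilon_{s2}\,\eta_{s1}\,\zeta_{s2}\,\eta_{s3}\,\varepsilon_{s3}.
$$
This is a cycle at $w_s$ which uses each of the nine arrows
$\varepsilon_{sj},\zeta_{sj},\eta_{sj}$ exactly once.

\begin{lemma}
\label{lem:gentle}
The algebra $\Lambda$ is finite-dimensional and gentle, and $(Q^0,W^0)$
is rigid.
\end{lemma}

\begin{proof}
At most two arrows start and at most two arrows end at each vertex. The
non-trivial paths containing no relation are the subpaths of the two
paths $\alpha_s\gamma_sp_{s'}h_{s'}q_{s'}$, and every arrow occurs exactly
once in these two paths. Moreover, every arrow lies in at most one of the
eight triangles. This proves the first assertion.

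Since $\Lambda$ is finite-dimensional, some power of any given cycle
contains a relation. The relations have length two, so a rotation of the
cycle itself contains one. Hence the QP is rigid.
\end{proof}

\subsection{Two rigid modules}

Let $M_s$ be the $\Lambda$-module with generators $g_1$, $g_2$, $g_3$ at
the vertices $w_s$, $z$, $x$ respectively, and with the relations
\begin{equation}
\label{eq:module}
g_1q_s=g_2\alpha_s,\qquad
g_2\alpha_{s'}=g_3p_{s'}h_{s'}q_{s'},\qquad
g_1\varepsilon_{s1}=0,\qquad
g_3p_s\varepsilon_{s1}=0.
\end{equation}
This is the string module of the string
$$
w_s\xrightarrow{\ q_s\ }y_s\xleftarrow{\ \alpha_s\ }z
\xrightarrow{\ \alpha_{s'}\ }y_{s'}
\xleftarrow{\ p_{s'}h_{s'}q_{s'}\ }x\xrightarrow{\ p_s\ }w_s,
$$
and so it is indecomposable \cite{BR}.

\begin{lemma}
\label{lem:taurigid}
The module $M_s$ is $\tau$-rigid.
\end{lemma}

\begin{proof}
Let $P_1\to P_0$ be the projective presentation given by
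\eqref{eq:module}. By \cite[Proposition 2.4]{AIR} it suffices to show
that $\Hom(P_0,M_s)\to\Hom(P_1,M_s)$ is surjective. The last two
relations end at the vertex $1_s$, where $M_s$ vanishes. So the map in
question is
\begin{align*}
M_se_{w_s}\oplus M_se_z\oplus M_se_x&\longrightarrow
M_se_{y_s}\oplus M_se_{y_{s'}},\\
(m_1,m_2,m_3)&\longmapsto
(m_1q_s-m_2\alpha_s,\ m_2\alpha_{s'}-m_3p_{s'}h_{s'}q_{s'}).
\end{align*}
Both summands of the target have dimension one, and they are spanned by
the images of $(g_1,0,0)$ and $(0,0,g_3)$.
\end{proof}

\begin{proposition}
\label{prop:degrees}
For every balanced grading of $\Lambda$, the modules $M_1$ and $M_2$ are
gradable, and one of them has a non-zero homogeneous endomorphism of
degree at most $-3$.
\end{proposition}

The grading of an indecomposable module is unique up to isomorphism and
shift \cite{GG}, so the degrees of its endomorphisms are well defined.

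\begin{proof}
The proof has three steps.

(i) \emph{We may assume that the given arrows of $Q^0$ are homogeneous.}

Let $G$ be the identity component of the group of automorphisms of
$\Lambda$ which fix all vertices. The grading is a cocharacter of $G$.
The kernel of
$$
G\longrightarrow\prod_{i,j}\operatorname{GL}
\bigl(e_i(\rad\Lambda/\rad^2\Lambda)e_j\bigr)
$$
is unipotent, so a torus in $G$ has dimension at most $26$. The relations
are monomial, and hence rescaling the arrows gives a torus of dimension
$26$. It is therefore maximal, and every cocharacter is conjugate in $G$
to one with values in this torus.

It remains to see that twisting by $G$ does not change $M_s$. By
Lemma~\ref{lem:taurigid} we have $\Ext^1(M_s,M_s)=0$, so the orbit of
$M_s$ in its module variety is open. The elements $\sigma\in G$ with
$\sigma_*M_s\simeq M_s$ thus form an open subgroup, which must be $G$.

(ii) \emph{We have $\deg h_s=3$.}

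The path $\varepsilon_{s2}\varepsilon_{s3}$ is a minimal relation from
$1_s$ to $w_s$, and $\varepsilon_{s1}$ is the only arrow from $w_s$ to
$1_s$. Since the grading is balanced, the degrees of
$\varepsilon_{s1},\varepsilon_{s2},\varepsilon_{s3}$ add up to $1$.
Similarly, $\zeta_{s1}$ is the only arrow from $1_s$ to $3_s$ and
$\eta_{s1}$ is the only arrow from $2_s$ to $3_s$. So the degrees of the
$\zeta_{sj}$ add up to $1$, as do those of the $\eta_{sj}$.

(iii) \emph{There are non-zero endomorphisms of $M_1$ and $M_2$ whose
degrees add up to $-6$.}

The relations \eqref{eq:module} become homogeneous if we put
\begin{align*}
\deg g_1&=\deg\alpha_s-\deg q_s,\qquad \deg g_2=0,\\
\deg g_3&=\deg\alpha_{s'}-\deg p_{s'}-\deg h_{s'}-\deg q_{s'}.
\end{align*}
The non-zero vector $g_3p_s$ lies at the vertex $w_s$ and is annihilated
by $q_s$ and $\varepsilon_{s1}$. Therefore
$$
g_1\mapsto g_3p_s,\qquad g_2\mapsto0,\qquad g_3\mapsto0
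$$
defines a non-zero endomorphism of $M_s$. Put
$c_s=\deg p_s+\deg q_s-\deg\alpha_s$. By (ii), the degree of this
endomorphism is
$$
\lambda_s=\deg g_3+\deg p_s-\deg g_1=c_s-c_{s'}-3.
$$
Hence $\lambda_1+\lambda_2=-6$.
\end{proof}

\subsection{Adding a source and a sink}

Label the summands of the support $\tau$-tilting pair $(0,\Lambda)$ by
the vertices of $Q^0$, and keep the labels under mutation. The support
$\tau$-tilting graph of a finite-dimensional gentle algebra is connected
\cite{FGLZ}. By Lemma~\ref{lem:taurigid} and \cite{AIR}, the module $M_s$
is a summand of some support $\tau$-tilting module. So there is a
sequence of mutations $\mu_{(s)}$ which takes $(0,\Lambda)$ to a pair
having $M_s$ as a summand. Let $i_s$ be the label of this summand. We use
the symbol $\mu_{(s)}$ also for the same sequence of mutations applied to
QPs or to cluster-tilting objects.

\begin{proposition}
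\label{prop:construction}
For each $n\geq16$ there is a connected, rigid, Jacobi-finite QP $(Q,W)$
with $n$ vertices, among them those of $Q^0$, which has the following
properties.
\begin{itemize}
\item[(a)] Its restriction to the vertices of $Q^0$ is right equivalent
to $(Q^0,W^0)$.
\item[(b)] The quiver $\mu_{(1)}Q$ has a source joined to $i_1$ by two
arrows.
\item[(c)] The quiver $\mu_{(2)}Q$ has a sink joined to $i_2$ by two
arrows.
\end{itemize}
\end{proposition}

\begin{proof}
Adding a source or a sink to a QP, with the potential unchanged, creates
no new cycle. It replaces the Jacobian algebra by a one-point extension
or coextension. Hence it preserves rigidity and Jacobi-finiteness, as
does mutation.

Start with $\mu_{(1)}(Q^0,W^0)$ and add a vertex $v_1$ with two arrows
$v_1\to i_1$. Call the result $(Q^1,W^1)$. Apply $\mu_{(1)}^{-1}$ and
then $\mu_{(2)}$. Now add a vertex $v_2$ with two arrows $i_2\to v_2$ and
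$m\geq 0$ arrows $v_1\to v_2$. Finally apply $\mu_{(2)}^{-1}$, and call
the result $(Q,W)$. By Lemma~\ref{lem:gentle}, it is a rigid
Jacobi-finite QP. It is connected and has $16$ vertices. Property (c)
holds by construction, and (a) holds because restriction commutes with
mutation.

The quiver obtained from $\mu_{(1)}Q$ by deleting $v_2$ is $Q^1$. We
never mutate at $v_1$ or $v_2$. So the number of arrows $v_1\to v_2$ in
$\mu_{(1)}Q$, minus the number of arrows $v_2\to v_1$, equals $m+m_0$ for
an integer $m_0$ which does not depend on $m$. If we choose $m\geq-m_0$,
then $v_1$ is a source of $\mu_{(1)}Q$, and (b) holds.

For $n>16$, add $n-16$ further sinks, each receiving a single arrow from
$v_1$. Mutations at vertices of $Q^0$ create no arrows at these sinks, so
(a), (b) and (c) remain true.
\end{proof}

\begin{theoremone}
For each $n\geq 16$ there is a connected, rigid, Jacobi-finite QP $(Q,W)$
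with $n$ vertices such that $\Clu_{(Q,W)}$ is not triangle equivalent to
$\Clu_A$ for any finite-dimensional algebra $A$ with $\gldim A\leq 2$.
\end{theoremone}

\begin{proof}
Let $(Q,W)$ be as in Proposition~\ref{prop:construction}, and suppose
that $\Clu_{(Q,W)}\simeq\Clu_A$, with $A$ basic. Let $T\in\Clu_A$ be the
image of the canonical object, and grade $E=\End(T)=J(Q,W)$ as in
Section~\ref{sec:gradings}. Let $e$ be the sum of the idempotents of the
vertices outside $Q^0$. By property (a) we have $E/EeE\simeq\Lambda$. By
Lemma~\ref{lem:balanced}, the induced grading of $\Lambda$ is balanced.

Let $V_s$ be the summand of $\mu_{(s)}T$ with label $i_s$. Under the
bijection (C3), the object $T$ corresponds to $(0,E)$, and its iterated
mutations at vertices of $Q^0$ correspond to those of $(0,\Lambda)$.
Hence
$$
\Hom_{\Clu_A}(T,V_s[1])\simeq M_s.
$$
Choose a lift of the rigid object $V_s$ to $\Der(A)$. By
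\eqref{eq:orbit}, the left hand side becomes a graded module, and the map
$$
\End_{\Clu_A}(V_s)\longrightarrow\End_\Lambda(M_s)
$$
preserves degrees. It is surjective by (C1). Therefore
Proposition~\ref{prop:degrees} shows that, for $s=1$ or $s=2$, the
algebra $\End_{\Clu_A}(V_s)$ has a non-zero component of degree at most
$-3$.

On the other hand, $\mu_{(s)}T$ is the image of the canonical object
under a triangle equivalence $\Clu_{\mu_{(s)}(Q,W)}\simeq\Clu_A$. By
properties (b) and (c), Theorem~\ref{thm:bound} applies to the vertex
$i_s$ for both values of $s$. So both algebras $\End_{\Clu_A}(V_s)$ are
concentrated in degrees $\geq-1$. This is a contradiction.
\end{proof}

\begin{remark}
\label{rem:red}
The quivers $Q$ above have reddening sequences. Indeed, by \cite{FGLZ}
the pairs $(0,\Lambda)$ and $(\Lambda,0)$ are joined by mutations, which
gives a reddening sequence for $Q^0$. The existence of such a sequence is
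preserved by mutation \cite{Muller} and by adding a source or a sink
\cite{BM}.

We do not know the least number of vertices for which
Theorem~\ref{thm:main} holds. We have used characteristic zero in
Section~\ref{sec:auto}, and we make no claim in positive characteristic.
\end{remark}

\end{document}
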